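# A short proof of Tsouvalas's theorem on fiber products of superrigid lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsouvalas proved that, for certain fiber products of cocompact lattices in $\mathrm{Sp}(m,1)$ or $\mathrm F_4^{(-20)}$, every discrete linear representation with finite kernel is a quasi-isometric embedding. We give a short proof of his full theorem. We apply superrigidity to the conjugation action on the span of the matrices of a normal subgroup. This action sees only one coordinate of the fiber product, so the main estimate reduces to submultiplicativity of the operator norm.

## 1. Introduction

Throughout, $G$ is $\mathrm{Sp}(m,1)$ with $m\ge2$, or $\mathrm F_4^{(-20)}$. We fix a cocompact lattice $\Delta<G$ and an infinite normal subgroup $N$ of $\Delta$, and consider the fiber product
$$\Gamma=\Delta\times_N\Delta=\{(g,h)\in\Delta\times\Delta:\ gN=hN\}.$$
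We write $|g|$ for word length in a finite symmetric generating set $S$ of $\Delta$.

A representation is *distal* if all eigenvalues of all matrices in its image have modulus $1$. For $x\in \mathrm{SL}_d(\mathbb R)$, let $\|x\|$ be the operator norm and put
$$\nu(x)=\log\big(\|x\|\,\|x^{-1}\|\big).$$
The Cartan projection $\mu(x)$ is the vector of logarithms of the singular values of $x$. It satisfies $\nu(x)/\sqrt2\le\|\mu(x)\|_2\le\sqrt d\,\nu(x)$. So, when $\Gamma$ is finitely generated with word length $|\cdot|_\Gamma$, a representation $\rho:\Gamma\to\mathrm{SL}_d(\mathbb R)$ is a *quasi-isometric embedding* in the usual sense exactly when there are $c,C>0$ with
$$\nu(\rho(\gamma))\ge c|\gamma|_\Gamma-C\qquad\text{for all }\gamma\in\Gamma .$$
The matching upper bound is automatic, because $\nu$ is subadditive.

**Theorem** (Tsouvalas [T1, Theorem 1.1]). *Suppose that $\Delta/N$ is hyperbolic. Then $\Gamma$ is finitely generated, and for every representation $\rho:\Gamma\to\mathrm{SL}_d(\mathbb R)$ the following are equivalent.*

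*(i) Neither the restriction of $\rho$ to $[N,N]\times\{1\}$ nor its restriction to $\{1\}\times[N,N]$ is distal.*

*(ii) $\rho$ has discrete image and finite kernel.*

*(iii) $\rho$ is a quasi-isometric embedding.*

In [T1] the quotient $\Delta/N$ is also assumed to be non-elementary. We do not need this.

### Previous work

The only earlier proof I know is the original one. It applies Corlette's superrigidity theorem to the diagonal copy of $\Delta$ in $\Gamma$. The difficulty is to pass from the diagonal to all of $\Gamma$, since $\rho$ need not extend to $\Delta\times\Delta$. The proof in [T1] has the following steps.

1. It reduces to semisimple representations, using a theorem of Abels–Margulis–Soifer and Benoist [AMS, Be].
2. It passes to an exterior power containing proximal elements, and decomposes the span of their attracting lines into irreducible pieces.
3. It uses Benoist's minimality theorem for proximal limit sets to find a finite-index subgroup preserving the pieces.
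4. It applies superrigidity and interpolates between the resulting estimates.

Two further results are imported. A theorem on limits of discrete faithful representations, which rests on the Margulis lemma, is used for (ii)⇒(i). A theorem of Olshanskii–Sapir [OS] shows that $\Gamma$ is undistorted in $\Delta\times\Delta$.

The later paper [T2] uses the same proximality methods to prove upper bounds for representations of fiber products, and these bounds are applied in [LT]. Bridson [Br, §3] computes the distortion of fiber products in general, using a refinement of van Kampen's lemma.

### What is new

The contribution of this note is the proof.

- Steps 1–4 are replaced by one identity, equation (1) below. It holds for every representation, semisimple or not.
- Conditions (i) and (ii) each lead directly to (iii), because each makes the same auxiliary representation unbounded. The Margulis lemma is not needed.
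- The known undistortion of $\Gamma$ is proved by a short induction instead of being quoted.

We use no result of [T1], [AMS], [Be] or [OS]. The only inputs are superrigidity of $\Delta$ itself, in the same form as in [T1], and textbook facts.

## 2. Standard background

### Superrigidity

We use the superrigidity theorem of Corlette and Gromov–Schoen [Co, GS], as stated in [FH, Theorem 3.7]:

> Every finite-dimensional real representation $\alpha:\Delta\to \mathrm{GL}(V)$ has the form $\alpha(g)=\hat\alpha(g)\kappa(g)$, where $\hat\alpha$ is a continuous representation of $G$, $\kappa$ is a representation of $\Delta$ with bounded image, and the two images commute.

We need only its familiar consequence:

**(S)** *If $\alpha(\Delta)$ is unbounded, then there are $c,C>0$ with $\log\|\alpha(g)\|\ge c|g|-C$ for all $g\in\Delta$.*

To see this, use the rank one Cartan decomposition $G=K\exp(\mathbb R_{\ge0}X)K$, with $K$ compact, to write $g=k_1\exp(tX)k_2$. Since $\hat\alpha$ is nontrivial and $G$ is connected and simple, the real-diagonalizable map $d\hat\alpha(X)$ is nonzero and traceless. It therefore has an eigenvalue $\lambda>0$, and $\log\|\alpha(g)\|\ge\lambda t-O(1)$. Up to scaling, $t$ is the distance from $K$ to $gK$ in $G/K$. Now (S) follows from the Švarc–Milnor lemma.

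### Hyperbolic groups

Every hyperbolic group has the following properties.

**(H1)** If $w$ has infinite order, then the word length of $w^j$ grows linearly in $j$, and $\langle w\rangle$ has finite index in the centralizer of $w$ [BH, III.Γ.3.10].

**(H2)** Every infinite subgroup is virtually cyclic or contains a free group of rank $2$ [GH, Chapter 8].

**(H3)** For every finite generating family there is an integer $k\ge1$ such that each nonempty word representing $1$ contains a non-geodesic subword of length at most $k$ [BH, III.H.1.15 and III.Γ.2.6].

The lattice $\Delta$ is hyperbolic and not virtually cyclic. By (H1), its elements of infinite order have infinite conjugacy classes.

It follows that $N$ is not virtually cyclic. Indeed, if $\langle x\rangle$ had finite index in $N$, then each $\Delta$-conjugate of $x$ would generate one of the finitely many subgroups of $N$ of that index, so $x$ would have only finitely many conjugates. By (H2), we may therefore **fix an element $w\in[N,N]$ of infinite order.**

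## 3. Three lemmas

The first lemma is the heart of the proof.

**Lemma 1.** *Let $\rho:\Gamma\to\mathrm{SL}_d(\mathbb R)$ be a representation. Suppose that the set $\{\rho(gn_0g^{-1},1):g\in\Delta\}$ is unbounded for some $n_0\in N$. Then there are $c,C>0$ such that*
$$\nu(\rho(g,h))\ge c|g|-C\qquad\text{for all }(g,h)\in\Gamma .$$

*Proof.* Let $V\subset M_d(\mathbb R)$ be the linear span of the matrices $\rho(n,1)$, $n\in N$, with the operator norm. For $(g,h)\in\Gamma$ and $n\in N$,
$$\rho(g,h)\,\rho(n,1)\,\rho(g,h)^{-1}=\rho(gng^{-1},1).\tag{1}$$
So conjugation by $\rho(g,h)$ preserves $V$, and its restriction to $V$ depends only on $g$. Call this restriction $\alpha(g)$. Since $\Gamma$ projects onto $\Delta$, this defines a representation $\alpha:\Delta\to\mathrm{GL}(V)$.

By hypothesis $\rho(n_0,1)$ has an unbounded orbit under $\alpha$, so (S) applies. Conjugation by a matrix $x$ has norm at most $\|x\|\,\|x^{-1}\|$. Hence
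$$\nu(\rho(g,h))\ge\log\|\alpha(g)\|\ge c|g|-C.\qquad\blacksquare$$

**Lemma 2.** *Let $H<\mathrm{GL}_d(\mathbb R)$ be a group in which each conjugacy class is a bounded set of matrices. Then all eigenvalues of every $y\in[H,H]$ have modulus $1$.*

*Proof.* Let $W=\{v\in\mathbb R^d: y^jv\to0\text{ as }j\to+\infty\}$. For $x\in H$ and $v\in W$,
$$y^jxv=(y^jxy^{-j})\,y^jv\longrightarrow0 .$$
So the subspace $W$ is $H$-invariant. If $W\neq0$, then $\det(y|_W)=1$ because $y\in[H,H]$, and this contradicts $(y|_W)^j\to0$. Thus $W=0$, so $y$ has no complex eigenvalue of modulus less than $1$. The same applies to $y^{-1}$. $\blacksquare$

**Lemma 3.** *If $Q=\Delta/N$ is hyperbolic, then $\Gamma$ is finitely generated and $|(g,h)|_\Gamma\le L(|g|+|h|)$ for some constant $L$.*

*Proof.* Let $k$ be given by (H3) for the image of $S$ in $Q$, and consider the finite set
$$T=\{(g,h)\in\Gamma:\ |g|,|h|\le k\}.$$
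Write $\ell(u)$ for the number of letters of a word $u$ over $S$. Call $u$ *shortenable* if $\ell(u)\le k$ and $u$ is equal in $Q$ to a shorter word. Call a pair of words $(a,b)$ *admissible* if $ab=1$ in $Q$ and no proper prefix of $a$ contains a shortenable subword.

We claim that, for each admissible pair, the element $(a,b^{-1})\in\Gamma$ is a product of at most
$$\Phi(a,b)=k\,\ell(a)+(k+1)\,\ell(b)$$
elements of $T$. We use induction on $\Phi$. The case $\Phi=0$ is clear, so assume that $ab$ is nonempty.

*Case 1: $a$ contains a shortenable subword $u$.* By admissibility $u$ is a suffix, say $a=a'u$. Let $v$ be a shorter word equal to $u$ in $Q$. Then $(a',vb)$ is admissible, $(u,v)\in T$, and
$$(a,b^{-1})=\big(a',(vb)^{-1}\big)\cdot(u,v).$$
The value of $\Phi$ has dropped by $k\ell(u)-(k+1)\ell(v)\ge k-\ell(v)\ge1$.

*Case 2: $a$ contains no shortenable subword.* By (H3), $b$ is nonempty, say $b=sb'$ with $s\in S$. Then $(as,b')$ is admissible, $(s^{-1},s^{-1})\in T$, and
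$$(a,b^{-1})=\big(as,b'^{-1}\big)\cdot(s^{-1},s^{-1}).$$
The value of $\Phi$ has dropped by $1$. This proves the claim.

Now write $(g,h)\in\Gamma$ as $(g,g)\cdot(1,g^{-1}h)$. The first factor is a product of $|g|$ elements of $T$. For the second, apply the claim with $a$ empty and $b$ a shortest word for $h^{-1}g\in N$. Thus $T$ generates $\Gamma$, and $L=k+2$ works for this generating set. $\blacksquare$

## 4. Proof of the Theorem

Finite generation is part of Lemma 3.

**Each of (i) and (ii) implies (iii).** We first check the hypothesis of Lemma 1.

- Assume (i). If the hypothesis failed, every conjugacy class of $H=\rho(N\times\{1\})$ would be bounded. By Lemma 2, $\rho$ would then be distal on $[N,N]\times\{1\}$, a contradiction.
- Assume (ii). The conjugacy class of $w$ in $\Delta$ is infinite and $\ker\rho$ is finite, so $\{\rho(gwg^{-1},1):g\in\Delta\}$ is infinite. An infinite subset of a discrete subgroup of $\mathrm{SL}_d(\mathbb R)$ is unbounded.

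In both cases Lemma 1 gives $\nu(\rho(g,h))\ge c|g|-C$. Conditions (i) and (ii) are symmetric in the two coordinates. So, after adjusting the constants, we also have $\nu(\rho(g,h))\ge c|h|-C$. Averaging gives
$$\nu(\rho(g,h))\ge\tfrac c2\big(|g|+|h|\big)-C .\tag{2}$$
By Lemma 3, the right side is at least $\frac{c}{2L}|(g,h)|_\Gamma-C$. This is (iii).

**(iii) implies (ii).** The set $\{\nu<1\}$ is a neighborhood of the identity in $\mathrm{SL}_d(\mathbb R)$, and only finitely many elements of $\Gamma$ map into it. So the image is discrete and the kernel is finite.

**(iii) implies (i).** The first projection $\Gamma\to\Delta$ is Lipschitz, so $|(w^j,1)|_\Gamma$ grows linearly in $j$ by (H1). By (iii), so does $\nu(\rho(w,1)^j)$. If all eigenvalues of $\rho(w,1)$ had modulus $1$, its Jordan form would give $\nu(\rho(w,1)^j)=O(\log j)$. Hence $\rho$ is not distal on $[N,N]\times\{1\}$. The same argument applies to $(1,w)$. $\blacksquare$

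## 5. Remarks

**The second theorem of [T1].** Inequality (2) was derived without any assumption on $\Delta/N$. Under (i), it is exactly [T1, Theorem 1.2], so that theorem is reproved as well.

**A weaker hypothesis suffices.** The proof of (ii)⇒(iii) used only that the two restrictions of $\rho$ to $N\times\{1\}$ and $\{1\}\times N$ each have discrete image and finite kernel.

**No diagonal is needed.** Let $\Delta_1,\dots,\Delta_r$ be any finitely generated groups satisfying (S). Let $P<\Delta_1\times\dots\times\Delta_r$ project onto each factor, and put $N_i=P\cap\Delta_i$. Suppose that $\rho:P\to\mathrm{SL}_d(\mathbb R)$ is distal on none of the groups $[N_i,N_i]$. Then there are $c,C>0$ with
$$\nu(\rho(g_1,\dots,g_r))\ge c\sum_i|g_i|-C\qquad\text{on }P.$$
Indeed, the kernel of $P\to\Delta_i$ centralizes $N_i$. So the conjugation action of $P$ on the span of $\rho(N_i)$ factors through a representation of $\Delta_i$. This representation is unbounded by Lemma 2. We conclude as in Lemma 1 and average over $i$.

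**Sources of the ideas.** The commutation of $N\times\{1\}$ with $\{1\}\times N$ is also central in [Lu] and [T1]. Conjugation on the span of a normal subgroup is a classical device for linear groups: it is the usual proof that the quotient by the centralizer of a normal subgroup is linear (see [We]). Lemma 2 is a linear analogue of B. H. Neumann's theorem that a group with finite conjugacy classes has torsion commutator subgroup [Ne]. The statement of Lemma 3 is essentially due to Olshanskii and Sapir [OS]. Our induction follows the linear-time implementation of Dehn's algorithm (see [DA]).
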